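\documentclass[prd,aps,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{slashed}
\newcommand{\sh}[1]{\slashed{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\begin{document}

\title{A colored vector resonance enhances gluon fusion of top partners near threshold: the complete one-loop correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collider constraints on top partners accompanied by a broad colored vector resonance have been derived by modifying quark annihilation and leaving gluon fusion at its QCD value. However, gluon fusion changes at the same order in the strong sector coupling $g_*$ at which the resonance acquires its width. We calculate the complete $O(\alpha_s^2g_*^2)$ correction to the differential cross section for $gg\to t'\bar t'$ in the two-site model, exactly in both masses and in the kinematics. It is finite and needs no new parameter. At threshold it raises the rate by $6.63$, $1.55$ and $0.515$ times $g_*^2/16\pi^2$ for $M_\rho^2/m_{t'}^2=3/2$, $4$ and $9$. For the benchmark $g_*/g_s=6$ the correction is still $17\%$ at $M_\rho=3m_{t'}$, where the resonance was thought to have decoupled. We check the result against positronium and QCD threshold coefficients and estimate its effect on the mass limits.
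\end{abstract}
\maketitle

\section{Introduction}

In models of partial compositeness the vectorlike top partners are colored, so they are generically accompanied by a color octet vector resonance $\rho_\mu$, the gluon partner \cite{CKSS}. Assuming QCD production, ATLAS excludes a degenerate top partner doublet below $1.59$ TeV \cite{ATLAS}, and CMS excludes its charge $5/3$ member below $1.63$ TeV \cite{CMS}. To apply these limits to a composite model one must know how $\rho_\mu$ changes the production rate.

The $s$-channel process $q\bar q\to\rho\to t'\bar t'$ was studied in Refs.~\cite{Azatov,Araque}. Dasgupta, Rai and Ray \cite{DRR} included the absorptive one-loop self-energy and the interference with QCD in the event generation. They reported that the limit on $m_{t'}$ increases by up to $9\%$, and that the resonance decouples for $M_\rho>2.5$ TeV. Later work has refined the propagator \cite{Escribano} and confronted a tree-level two-site model with current data \cite{HVTP}. In all these treatments the resonance leaves gluon fusion unchanged.

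Parts of its effect on gluon fusion are known. They include the loop-induced $gg\rho$ vertex \cite{ggrho}, the chromomagnetic moment induced by a massive gluon \cite{dipole}, and loops of four-top operators in $gg\to t\bar t$ \cite{DRV}, which apply far below the resonance mass. Related one-loop results exist for massless gluons \cite{KM}, for electroweak bosons \cite{KSU}, and for the $O(\alpha_s)$ corrections to octet exchange \cite{Zhu}. To our knowledge the full correction from a massive octet has not been given.

We calculate it here, retaining every graph of order $g_*^2$ for arbitrary masses, energy and angle. The effect turns out to be large in the parameter range of Ref.~\cite{DRR}. Our result is the partonic cross section. We perform no detector simulation, and the shifts of the mass limit quoted at the end are estimates.

Section~\ref{model} specifies the model, and Section~\ref{loop} gives the one-loop cross section. In Section~\ref{lhc} we evaluate and validate it and discuss the constraints. The Dirac algebra is collected in the Appendix.

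\section{Model Lagrangian}\label{model}

We take a vectorlike doublet $\Psi=(X,t')$ of mass $m$ and a composite $t_R$. With $A_\mu=g_sG_\mu^AT^A$, the strong sector of the two-site model is
\begin{equation}
L=-\frac{1}{2g_*^2}{\rm tr}\,F_{\mu\nu}(A+g_*\rho)^2+M_\rho^2\,{\rm tr}\rho_\mu\rho^\mu
+\sum_{\psi=\Psi,t_R}\bar\psi(i\sh\partial-\sh A-g_*\sh\rho)\psi-m\bar\Psi\Psi .\label{lag}
\end{equation}
By the gluon equation of motion, the term linear in $\rho$ in $F^2$ is a coupling $-g_s^2/g_*$ to elementary quarks. The fermion couplings are therefore those of Ref.~\cite{DRR}, and Eq.~(\ref{lag}) also fixes the bosonic vertices. We neglect relative corrections of order $g_s^2/g_*^2$ and of order $\sin^2\theta_L$, where the left-handed $t$--$t'$ mixing of that benchmark is $\sin\theta_L\simeq0.1\,m_t/m$. Effects of heavier strong sector states are not included. We set $m=1$ and define
\[
r=M_\rho^2/m^2,\qquad \lambda=g_*^2/16\pi^2 .
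\]
Each light Dirac triplet contributes $2\pi\lambda/3$ to $\Gamma_\rho/M_\rho$, so finite width effects are of order $\lambda$.

At this order the gluons are an external on-shell field. We use the background Feynman gauge \cite{AGS}, in which the Goldstone bosons do not couple to $\Psi$. With $P=i\partial-A$, the propagators are $S=(\sh P-1)^{-1}$ and $\mathcal G=\big((P^2-r)g_{\mu\nu}+2[P_\mu,P_\nu]\big)^{-1}$. The $t'$ mass operator is $-ig_*^2\int d^d\ell\,(2\pi)^{-d}\,\gamma^\mu T^CS\gamma^\nu T^D\mathcal G^{CD}_{\mu\nu}$. Expanding $\mathcal G$ gives the one-gluon and ordered two-gluon vertices on a $\rho$ line of momentum $q$,
\begin{equation}
\mathcal V_{\mu\nu}=2\ep\!\cdot\! q\,g_{\mu\nu}+2(k_\mu\ep_\nu-\ep_\mu k_\nu),\qquad
\mathcal W_{\mu\nu}=-\ep_1\!\cdot\!\ep_2\,g_{\mu\nu}-2(\ep_{2\mu}\ep_{1\nu}-\ep_{1\mu}\ep_{2\nu}).
\end{equation}

\section{Beyond the resummed propagator}\label{loop}

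\subsection{Spin and color}

The gluons have momenta $k_{1,2}$, colors $A,B$ and polarizations transverse to the beam. The antiquark has momentum $-p$ and the quark has momentum $p'$. We write
\begin{gather*}
Q=k_1+k_2,\quad n=k_1-k_2,\quad s=Q^2,\quad \beta^2=1-4/s,\\
a=2p\!\cdot\! k_1=-\tfrac s2(1-\beta\cos\theta),\quad b=-s-a,\quad p_T^2=ab/s-1 .
\end{gather*}
The three-gluon vertex enters as a second order background field $A^{(2)}=-\ep_1\!\cdot\!\ep_2\,n/s$.

The tensor $\ep_1^\mu\ep_2^\nu$ splits into an antisymmetric part (P), a trace (S) and a traceless symmetric part (T). These do not interfere in the polarization sum. In each sector the ordered tree amplitude is $1/a$ times a single spinor structure, proportional to $\gamma_5$, $1$ and $2\ep\!\cdot\! p\,\sh\ep$ respectively. The spin sums give the weights
\[
w_P=s,\qquad w_S=s-4,\qquad w_T=2p_T^2(s-2p_T^2).
\]
Only the projection of a loop graph on the tree structure enters the interference. We quote these projections, normalized so that the tree is $1/a$.

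Let $F$, $V$ and $X$ be the boxes with both gluons on the internal fermion, both on the $\rho$, and one on each. The triangles containing $A^{(2)}$ or $\mathcal W$ are included in $F$ and $V$. Let $G_f$ and $G_v$ be the self-energy graph plus the two vertex graphs, with the gluon attached to the internal fermion and to the $\rho$ respectively. We form the primitive amplitudes \cite{BDK}
\begin{equation}
\A_f=F+G_f,\qquad \A_v=V+G_v,\qquad \A_1=(F+V)(a,b)+(F+V)(b,a)-2X .
\end{equation}

Now apply $T^C_{ij}T^C_{kl}=\frac12\delta_{il}\delta_{kj}-\frac16\delta_{ij}\delta_{kl}$ to the $\rho$ line. The second term is a colorless vector and gives $\A_f$. The first has one open and one closed color line. Two gluons on the open line give $3\A_v$, two on the closed line give ${\rm tr}(T^AT^B)\A_1$, and one on each gives zero. The amplitude is thus
\begin{gather}
T^BT^A\Big[\frac1a+\lambda\,\delta\A(a,b)\Big]+T^AT^B\Big[\frac1b+\lambda\,\delta\A(b,a)\Big]+\frac\lambda4\delta^{AB}\A_1,\nonumber\\
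\delta\A=-\tfrac16\A_f+\tfrac32\A_v+\A_s ,\label{amp}
\end{gather}
where $\A_s$ describes $gg\to\rho^*\to t'\bar t'$ through a closed loop.

The color traces give $h_a=16/(3a)-2/(3b)$, and $h_b$ with $a\leftrightarrow b$. Our main result is
\begin{equation}
\frac{d\hat\sigma}{d\cos\theta}=\frac{\pi\alpha_s^2\beta}{128\,m^2s}\sum_{i=P,S,T}w_i
\left\{\frac{h_a}a+\frac{h_b}b+2\lambda\,{\rm Re}\Big[h_a\,\delta\A(a,b)+h_b\,\delta\A(b,a)-\frac{s}{ab}\A_1\Big]_i\right\},\label{main}
\end{equation}
with the functions given in Eqs.~(\ref{G})--(\ref{As}).

\subsection{Self-energy and vertex graphs}

Let $y$ be the total Feynman parameter of the $\rho$ lines and $x=1-y$. An unlabeled integral means $\int_0^1dy$. Define
\begin{gather*}
\Delta_0=ry+x^2,\qquad \LL=\ln(1-xya/\Delta_0),\qquad \zeta=\int\frac{4xy(2-y)}{\Delta_0},\\
B=-\int\LL,\qquad C_f=\int\frac{\LL}{ya},\qquad C_v=\int\frac{\LL}{xa}.
\end{gather*}
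The on-shell renormalized self-energy at momentum $p+k_1$ is $-\lambda[\Sigma_0+\Sigma_1(\sh p+\sh k_1-1)]$, with
\[
\Sigma_0=\int(4-2y)\LL,\qquad \Sigma_1=\zeta-2\int y\LL,\qquad \bar\Sigma\equiv\Sigma_1+2\Sigma_0/a .
\]

Acting on $u(p)$, either vertex correction has the form $\lambda[v_1\sh\ep+v_2\sh k\sh\ep+\eta(v_3+v_4\sh k)]$, where $\eta=\ep\!\cdot\! p$. Apart from terms proportional to $\sh\ep$, the two triangles are
\begin{align*}
f:&\quad-\int\!\!\int_0^x\! dz\,\frac{2y\sh k\sh\ep+4y\eta[2-y-(1-z)\sh k]}{\Delta_0-yza},\\
v:&\quad-\int\!\!\int_0^y\! dz\,\frac{4x\sh k\sh\ep+4\eta[x(2-y)+(y-xz)\sh k]}{\Delta_0-xza}.
\end{align*}
Both give $v_3=2\Sigma_0/a$, and the background Ward identity fixes $v_1=\Sigma_1-av_4/2$. With $\mu=2v_2-v_3$ we read off
\begin{align*}
v_2^f&=-\frac{2B}a,&\mu^f&=-\frac4a\int x\LL,&v_4^f&=\int\!\!\int_0^x\!dz\,\frac{4y(1-z)}{\Delta_0-yza},\\
v_2^v&=-\frac{4B}a,&\mu^v&=\frac4a\int y\LL,&v_4^v&=-\int\!\!\int_0^y\!dz\,\frac{4(y-xz)}{\Delta_0-xza}.
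\end{align*}

The two vertex insertions have equal projections by charge conjugation. Adding the self-energy insertion gives
\[
G=\bar\Sigma\,\sh\ep_2\frac{\sh p+\sh k_1+1}{a}\sh\ep_1+\frac{2\mu}a\sh\ep_2\sh k_1(\sh\ep_1-\ep_1\!\cdot\! p)-v_4\sh\ep_2\sh k_1\sh\ep_1+\Big(v_2+\frac\mu2\Big)\sh\ep_2\sh\ep_1 .
\]
In terms of
\[
\nu=\frac{2(a-b)}{4-s},\qquad \varpi=\frac{4p_T^2}{s-4},\qquad \tau=\frac{p_T^2}{s-2p_T^2},
\]
the projection rules of the Appendix yield
\begin{align}
G_P&=\frac{\bar\Sigma}a+\mu\Big(\frac1a-\frac12\Big)-v_4+v_2\Big(1+\frac{2a}s\Big),\nonumber\\
G_S&=\frac{\bar\Sigma}a+v_2-\mu\Big(\frac12+\frac as\Big)+\nu\Big(\frac{v_4}2-\frac{\mu}{2a}+\frac{\bar\Sigma+\mu}s\Big),\label{G}\\
G_T&=\frac{\bar\Sigma+(1+2\tau)\mu}a .\nonumber
\end{align}

\subsection{Boxes and closed loops}

We write $\int_f$, $\int_v$ and $\int_\times$ for the integrals over the Feynman parameter simplices of the three boxes. Their denominators, with $s\to s+i0$, are
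\begin{align*}
f:&\quad \Delta=\Delta_0-yx_1a-x_0x_2s,&& x_0+x_1+x_2=x,\\
v:&\quad \Delta=\Delta_0-xy_1a-y_0y_2s,&& y_0+y_1+y_2=y,\\
\times:&\quad \Delta=\Delta_0-x_1y_0a-x_0y_1b,&& x_0+x_1=x,\quad y_0+y_1=y .
\end{align*}
The scalar boxes are $D_j=\int_j\Delta^{-2}$. The reduction in the Appendix gives, in sector P,
\begin{align}
F_P&=(4-2s)D_f+4B/s,\qquad V_P=(8r-2s)D_v+4C_v+8B/s,\nonumber\\
X_P&=2sD_\times+2C_v(a)+2C_v(b)-3H,\label{P}\\
H&=\Big(r+\frac{ab}s\Big)D_\times-\frac1s\Big[aC_f(a)+aC_v(a)+2B(a)+(a\to b)\Big].\nonumber
\end{align}
In sector S, with $\chi=8-4y-(1-2x_1-2y_1)\nu$,
\begin{align}
F_S&=\int_f\frac{8-2s-4y+2x_1\nu}{\Delta^2}-\frac{2\varpi B}a+\frac{\nu(a\mu^f/2-\zeta)-2\Sigma_0}s,\nonumber\\
V_S&=\int_v\frac{8r-2s-4ry-2ry_1\nu}{\Delta^2}-2\nu C_v+\frac{\nu(a\mu^v/2-\zeta)-2\Sigma_0}s,\label{S}\\
X_S&=\int_\times\Big[\frac{2s-xyp_T^2\chi}{\Delta^2}+\frac{\chi+2(x-y)\varpi}{\Delta}\Big]-\nu[C_v(a)-C_v(b)]-\varpi\Big[\frac{B(a)}a+\frac{B(b)}b\Big].\nonumber
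\end{align}
In sector T, with $a_\tau=a+(a-b)\tau$ and $b_\tau=b+(b-a)\tau$,
\begin{align}
F_T&=2\int_fy\Big[\frac{y^2+2y-1-s(1-x_0)(1-x_2)-(1+y)x_1a_\tau-4xy\tau}{\Delta^2}-\frac1\Delta\Big],\nonumber\\
V_T&=2\int_v\Big[\frac{4x^2(1+y\tau)-sy^2-xy_1(a-b)(1+\tau+y\tau)}{\Delta^2}-\frac{2x}\Delta\Big],\label{T}\\
X_T&=2\int_\times\Big[\frac{x(y^2+3y-1)-2xy(x-y)\tau}{\Delta^2}\nonumber\\
&\qquad\qquad-\frac{(1-x_1)(y-xy_0)a_\tau+(1-x_0)(y-xy_1)b_\tau}{\Delta^2}-\frac x\Delta\Big].\nonumber
\end{align}

The closed loops contribute only in sector S:
\begin{gather}
\A_s=\frac{2\nu}{r-s}\Big[2K(s)+\tfrac12K(s/m_t^2)-\tfrac{15}4K(s/r)\Big],\label{As}\\
K(z)=\int_{x_0+x_2\le1}dx_0\,dx_2\,\frac{1-x_0-x_2}{1-zx_0x_2}-\frac16 .\nonumber
\end{gather}
The three terms come from $\Psi$, from $t_R$ and from the $\rho$ sector. This is the only $s$-channel pole in the amplitude, and near $s=r$ it is understood to carry the width. Every expression above is finite. The only counterterms used are those for the $t'$ mass and field.

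\section{LHC Constraints}\label{lhc}

The parton luminosities fall steeply at the masses of interest, so the partners are produced with moderate velocities. We first evaluate Eq.~(\ref{main}) at threshold for any $r$, and then at any velocity for large $r$.

\subsection{Threshold production}

At $s=4$ and $a=b=-2$ only sector P contributes, and the propagators of each box are linearly dependent. Denote fermion denominators by $d_i$ and $\rho$ denominators by $e_i$. The three boxes obey
\[
d_0+d_2-2e=2r,\qquad e_0+e_2-2d=4-2r,\qquad d_0+d_1-e_0-e_1=2r-2 .
\]
The triangle with three equal masses $\sqrt r$ is $-\frac12\arcsin^2r^{-1/2}$. Hence
\[
D_f=\frac{C_f+\pi^2/8}r,\qquad D_v=\frac{C_v+\frac12\arcsin^2r^{-1/2}}{2-r},\qquad D_\times=\frac{C_v-C_f}{r-1},
\]
where the singularities at $r=1,2$ are removable.

The vertex functions become
\[
\bar\Sigma=\zeta+4B,\qquad v_4^f=-1-2C_f+\int(r+y)\LL,\qquad v_4^v=1+(4+2r)C_v+\int(r+1+y)\LL .
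\]
With $\Omega=\int(y-r-1)\LL-\zeta/2$, Eqs.~(\ref{G}) and (\ref{P}) give
\begin{align}
\A_f&=\Omega+1+2C_f-4D_f,\nonumber\\
\A_v&=\Omega-1-2rC_v+8(r-1)D_v,\label{thr}\\
\tfrac12\A_1&=6C_v-4D_f+8(r-1)D_v-2D_\times .\nonumber
\end{align}

At threshold $2/7$ of the pairs are color singlets and $5/7$ are octets. By Eq.~(\ref{amp}) their rates are multiplied by $1+\lambda c_1$ and $1+\lambda c_8$, and the total by $1+\lambda c$, where
\begin{equation}
c_8={\rm Re}\big(\tfrac23\A_f-6\A_v\big),\qquad c_1=c_8-3\,{\rm Re}\A_1,\qquad c=\tfrac27c_1+\tfrac57c_8 .
\end{equation}
Here $\LL=\ln[(1+ry-y^2)/(1+(r-2)y+y^2)]$, so the remaining integrals are elementary or dilogarithmic. Table~\ref{tab} lists their values.

\begin{table}[h]
\begin{tabular}{|c|ccc|ccc|cc|}\hline
$r$&$C_f$&$C_v$&$\Omega$&$c_1$&$c_8$&$c$&$\lambda c$, $g_*=3$&$\lambda c$, $g_*=7.317$\\\hline
$3/2$&$-0.43605$&$-0.38088$&$-1.0374$&$23.90$&$-0.28$&$6.63$&$38\%$&$225\%$\\
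$4$&$-0.28346$&$-0.17967$&$-0.9123$&$8.35$&$-1.17$&$1.55$&$8.8\%$&$53\%$\\
$9$&$-0.18413$&$-0.09072$&$-0.8918$&$3.66$&$-0.74$&$0.515$&$2.9\%$&$17\%$\\\hline
\end{tabular}
\caption{One-loop change of the threshold gluon fusion rate. The last column uses the benchmark coupling of Ref.~\cite{DRR}.}\label{tab}
\end{table}

The enhancement comes from the singlet, in which $\rho$ exchange is attractive. The relative correction to the singlet amplitude, $\lambda c_1/2$, indicates where the expansion can be trusted. For the three rows it is $0.68$, $0.24$ and $0.10$ at $g_*=3$. At $g_*=7.317$ it is $4.1$, $1.4$ and $0.62$. For that benchmark, gluon fusion is therefore not perturbative when $M_\rho\lesssim2m$, and there is no justification for keeping its QCD value.

\subsection{Heavy gluon partner}

For $r\gg s$ we have $\LL\to-xa/r$, $v_4^f\to4/(3r)$ and $v_4^v\to-5/(3r)$. Two box integrals are dominated by $y\sim1/r$:
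\[
D_f\to\frac Jr,\qquad \int_f\frac{x_1}{\Delta^2}\to\frac{K(s)+1/6}r,\qquad J=\int_{x_0+x_2\le1}\frac{dx_0\,dx_2}{1-sx_0x_2}.
\]
The other contributions of order $1/r$ follow by setting $\Delta\to ry$. We obtain
\begin{gather}
r\A_f=\Phi+\tfrac43\mathcal D,\qquad r\A_v=-\tfrac23\mathcal D,\qquad r\A_1=\Phi(a,b)+\Phi(b,a),\label{heavy}\\
\Phi_P=(4-2s)J-2,\qquad \Phi_S=(8-2s)J-4+2\nu K(s),\qquad \Phi_T=0,\nonumber\\
\mathcal D_P=\frac1a-\frac12,\qquad \mathcal D_S=\frac12-\frac\nu{2a},\qquad \mathcal D_T=\frac{1+2\tau}a .\nonumber
\end{gather}

Let $\xi=\beta^{-1}\ln[(1+\beta)/(1-\beta)]$. The angular average of $1/(ab)$ is $2\xi/s^2$, and
\[
{\rm Re}J=\frac{\pi^2-\beta^2\xi^2}{2s},\qquad {\rm Re}K={\rm Re}J-\frac{2(2-\beta^2\xi)}s-\frac16 .
\]
We neglect $m_t$, so that $K(s/m_t^2)=-1/6$. Integrating Eq.~(\ref{main}) over angles gives $\delta\hat\sigma/\hat\sigma=\lambda\,\kappa(\beta)/r$, with
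\begin{equation}
\kappa=\frac{\frac{44}9\Big\{\frac{2\xi}s\big[(2s^2-10s+16){\rm Re}J+3s-8\big]-\frac{32}3\xi+12\Big\}+8(\xi-2)(22\,{\rm Re}K-1)}
{\frac{64}3\Big[\big(1+\frac4s+\frac1{s^2}\big)\xi-\frac74-\frac{31}{4s}\Big]} .
\end{equation}
At threshold $\kappa=\frac{11}{21}(\pi^2-\frac{16}3)=2.38$. At $\beta=0.3$, $0.5$, $0.7$ and $0.8$ it equals $2.48$, $2.75$, $2.76$ and $2.01$, and it falls to $-0.67$ at $\beta=0.9$. In this limit the threshold value is representative of the velocities relevant at the LHC.

\subsection{Validation}

\begin{itemize}
\item \emph{Positronium.} As $r\to0$ at threshold, $\Omega\to2+\ln(r/4)$, $C_f\to-\pi^2/8$ and $D_f\to\pi/(2\sqrt r)-\frac12+\frac14\ln(r/4)$. For an abelian vector with $\lambda=\alpha/4\pi$, the relative correction to the rate is
\[
-4\lambda\A_f=\frac{2\alpha}{\sqrt r}+\frac\alpha\pi\Big(\frac{\pi^2}4-5\Big).
\]
This is the screened Coulomb term plus the known parapositronium coefficient \cite{HB}.

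\item \emph{QCD at threshold.} In the same limit $C_v\to-\frac18\ln^2(r/4)$. The double logarithms cancel in $\A_1$, leaving $\frac12{\rm Re}\A_1=-2\pi/\sqrt r-\pi^2/4+2-\ln(r/4)$. The singlet and octet rates then differ by a $\pi^2$ term equal to $(\alpha/\pi)\,3\pi^2/8$, in agreement with the QCD coefficients of Ref.~\cite{Kiyo}. The rational term depends on the treatment of soft radiation and is not compared.

\item \emph{Decoupling.} The function $\mathcal D$ is the amplitude induced by a unit anomalous chromomagnetic moment. It follows from $G$ with $\mu=2v_2=1$ and $\bar\Sigma=v_4=0$, together with the terms $-\frac14[\sh\ep_2,\sh\ep_1]+\frac12\sh Q\sh A^{(2)}$. In Eq.~(\ref{heavy}) the local terms of all three sectors combine into this one gauge invariant operator, with moment $-11\lambda/(9r)$.
\end{itemize}

\subsection{Impact on the mass limit}

The new term adds to any treatment of quark annihilation. With the couplings of Section~\ref{model} and an absorptive self-energy $\gamma(s)$, $s$-channel exchange multiplies the $q\bar q$ rate by
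\[
\Big|1-\frac{s}{s-r+i\gamma}\Big|^2=\frac{r^2+\gamma^2}{(s-r)^2+\gamma^2}.
\]
For $r<2$ this is below one at every $s\ge4$, whatever the width. The strongest exclusion reported in Ref.~\cite{DRR}, $m=1.15$ TeV at $M_\rho=1.5$ TeV, has $r=1.7$. With these couplings $s$-channel exchange cannot increase the rate there, whereas Table~\ref{tab} indicates a large positive correction to gluon fusion. Nor has the resonance decoupled at $2.5$ TeV. For $m=1.1$ TeV the last row of the table corresponds to $M_\rho=3.3$ TeV.

For a rough translation into mass, suppose that the accepted cross section falls as $m^{-N}$ and that a fraction $f$ of it comes from gluon fusion. Using the threshold value of the correction, the limit moves by
\[
\frac{\delta m}m\simeq\frac1N\ln(1+f\lambda c).
\]
We take the round values $N=9$ and $f=1/2$ at $m=1.6$ TeV. For $g_*=3$ the limit rises by about $30$ GeV at $r=3/2$ and $8$ GeV at $r=4$. For $g_*=7.317$ it rises by about $15$ GeV at $r=9$, and formally by $40$ GeV at $r=4$. These shifts are relative to a treatment with QCD gluon fusion. A confidence limit would require folding Eq.~(\ref{main}) with parton densities and efficiencies.

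\section{Conclusion}

We have obtained the complete one-loop effect of a colored vector resonance on top partner production in gluon fusion, with exact dependence on the masses and kinematics. It is of the same order as the width effects included in earlier studies, and it is fixed by $g_*$ and $M_\rho/m$. At threshold it increases the rate for all the mass ratios evaluated, by $1.55\,g_*^2/16\pi^2$ when $M_\rho=2m$. It remains significant above the resonance mass at which decoupling had been reported. For $g_*/g_s=6$ and $M_\rho\lesssim2m$ the singlet channel needs a nonperturbative treatment. A hadronic prediction complete at this order also needs the vertex and bosonic loop corrections to quark annihilation, which we have not calculated.

\appendix
\section{Reduction of the loop numerators}

Let $\ell_i$ and $q_i$ be the successive fermion and $\rho$ momenta, with $d_i=\ell_i^2-1$ and $e_i=q_i^2-r$. Over the four denominators of each box, the numerators are
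\begin{align*}
N_F&=\gamma^\mu(\sh\ell_2+1)\big[\sh\ep_2(\sh\ell_1+1)\sh\ep_1+d_1\sh A^{(2)}\big](\sh\ell_0+1)\gamma_\mu,\\
N_V&=\gamma^\mu(\sh\ell+1)\gamma^\nu\big[\mathcal V_2\mathcal V_1+e_1\mathcal W+e_1\mathcal V(A^{(2)})\big]_{\mu\nu},\\
N_X&=\gamma^\mu(\sh\ell_1+1)\sh\ep_1(\sh\ell_0+1)\gamma^\nu(\mathcal V_2)_{\mu\nu}.
\end{align*}
The respective momentum shifts are
\[
\ell_0=l+yp-x_1k_1-x_2Q,\qquad \ell=l+yp+y_1k_1+y_2Q,\qquad \ell_0=l+yp-x_1k_1+y_1k_2 .
\]
Let $N_0$ be the numerator at $l=0$, and $N_2$ its quadratic part with $l^\alpha l^\beta\to g^{\alpha\beta}$. In units of $\lambda$, a box is $\int[N_0/\Delta^2-N_2/(2\Delta)]$ and a convergent triangle is $-\int N_0/\Delta$.

The labels $\parallel$ and $\perp$ refer to the plane of $k_1,k_2$ and its complement, and $\ell_T\!\cdot\! q_T=-\ell_\perp\!\cdot\! q_\perp$. For $F$ we use
\[
2\ell_1\!\cdot\! k_1=d_1-d_0,\qquad 2\ell_1\!\cdot\! k_2=d_2-d_1,\qquad \ell_{1\parallel}^2=\frac{(d_1-d_0)(d_2-d_1)}s=\ell_T^2+1+d_1,
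\]
and define $Z=[d_1(d_0+d_2)-2d_0d_2]/s$. For $V$ the same relations hold with $q_i$, $e_i$ and squared mass $r$. The numerator $Z$ leaves a difference of bubbles, equal to $-2B/s$.

\emph{Sector P.} Put $E=\sh\ep_2\sh\ep_1$ for orthogonal linear polarizations. Antisymmetrization gives $\sh\ep_1\,\ep_2\!\cdot\! q\to\frac12\sh q_\perp E$ and $\sh\ep_2(\sh\ell+1)\sh\ep_1\to(1-\sh\ell_\parallel)E$. Tracing with $(\sh p+1)\gamma_5(\sh p'+1)$ gives the nonzero projections
\begin{gather*}
E\to\frac{a-b}s,\qquad \sh u_\parallel E\to\frac{2u\!\cdot\! n}s,\qquad \sh u_\parallel\sh q_\perp E\to\frac{2u\!\cdot\! n}s\,q_T\!\cdot\! p_T,\\
\sh k_1\sh k_2E\to-b,\qquad \sh k_2\sh k_1E\to a ,
\end{gather*}
where $u$ is any vector. Therefore
\begin{align*}
N_F&\to4(1-\ell_{1\parallel}^2)(1+\ell_1\!\cdot\! n/s)+4\ell_T^2\,\ell_1\!\cdot\! n/s-2s=4-2s-2Z,\\
N_V&\to-8q_T^2-(2s+4e_1)(1+2q_1\!\cdot\! n/s)=8r-2s+2(e_0+e_2)-4Z,\\
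N_X&\to2s+2(d_0+d_1)-6\,\ell_T\!\cdot\! q_T .
\end{align*}
In the mixed box,
\[
2\ell_T\!\cdot\! q_T=r+\big[ab+2(d_1-d_0)(e_1-e_0)-a(d_0+e_1)-b(d_1+e_0)\big]/s ,
\]
whose integral is $H$. Cancelling denominators gives Eq.~(\ref{P}).

\emph{Sector S.} Replace $\ep_1^\mu\ep_2^\nu$ by $-\frac12g_\perp^{\mu\nu}$ and put $\bar p=(p+p')/2$. Tracing with $(\sh p+1)(\sh p'+1)$ gives
\[
1\to1,\qquad \sh u\to\frac{u\!\cdot\!\bar p}{\bar p^2},\qquad \tfrac12[\sh u,\sh u']\to\frac{u\!\cdot\! Q\;u'\!\cdot\!\bar p-u\!\cdot\!\bar p\;u'\!\cdot\! Q}{2\bar p^2},
\]
and higher antisymmetric products give zero. In particular $\sh n\to\nu$ and $\sh p_\perp\to\varpi=1+\nu(a-b)/(2s)$. The tree is $-1/a$, so Eqs.~(\ref{G}), (\ref{S}) and (\ref{As}) include an overall sign change in this sector.

Let $\ell_c=(\ell_0+\ell_2)/2$ and $q_c=(q_0+q_2)/2$. The matrix between $\gamma^\mu$ and $\gamma_\mu$ in $N_F$ has scalar part $Z-2+s/2$ and vector part
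\begin{equation}
(Z-2)\ell_c+\tfrac12(d_0+d_2)(\ell_\perp-d_1n/s).\label{vec}
\end{equation}
The tensor in $N_V$ is
\begin{equation}
(Z-2r+s)g_{\mu\nu}+Q_\mu W_\nu-W_\mu Q_\nu,\qquad W=-2q_c+(e_0+e_2)n/s .\label{ten}
\end{equation}
Up to terms with zero projection,
\begin{align*}
N_F&=2(s-4)+4\sh\ell_c+Z(4-2\sh\ell_c)-(d_0+d_2)(\sh\ell_\perp-d_1\sh n/s),\\
N_V&=2s-8r+4r\sh\ell+Z(4-2\sh\ell)+(e_0+e_2)\sh n,\\
N_X&=-2s-(d_1-d_0)\sh n+\ell_T\!\cdot\! q_T\,(8-2\sh\ell_0-2\sh\ell_1)-(d_0+d_1)\sh q_\perp .
\end{align*}

Besides terms containing $\LL$, the bubbles in $N_F$ and in $N_V$ each leave $(\sh n/s)\int2y(U-\ln\Delta_0)$, where $U$ is the ultraviolet pole. The $d$-dimensional contraction in the divergent triangle adds $-\sh n/s$. The counterterm for the $A^{(2)}$ vertex is $(\sh n/s)[1+\zeta-\int2y(U-\ln\Delta_0)]$. These three pieces sum to $\zeta\sh n/s$, and the remaining integrals give Eq.~(\ref{S}).

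\emph{Sector T.} Take $\ep_1=\ep_2=\ep$ with $\ep^2=0$, so that $A^{(2)}=\mathcal W=0$. Then
\begin{align*}
N_F&=2\ep\!\cdot\!\ell\,(8\ep\!\cdot\!\ell-2\sh\ep-2\sh\ell_0\sh\ep\sh\ell_2),\\
N_V&=4(\ep\!\cdot\! q)^2(4-2\sh\ell)+4\ep\!\cdot\! q\,[\sh Q(\sh\ell+1)\sh\ep-\sh\ep(\sh\ell+1)\sh Q]-4s\,\ep\!\cdot\!\ell\,\sh\ep,\\
N_X&=2\ep\!\cdot\! q\,(8\ep\!\cdot\!\ell-2\sh\ep-2\sh\ell_0\sh\ep\sh\ell_1)+4\ep\!\cdot\!\ell\,[\sh k_2(\sh\ell_1+1)\sh\ep-\sh\ep(\sh\ell_0+1)\sh k_2].
\end{align*}
The corresponding $N_2$ are $8y\eta\sh\ep$, $16x\eta\sh\ep$ and $8x\eta\sh\ep$. In $N_0$ we have $\ep\!\cdot\!\ell=y\eta$ and $\ep\!\cdot\! q=x\eta$. The Dirac equation and the trace with $(\sh p+1)\sh\ep^*(\sh p'+1)$ give
\begin{gather*}
\sh\ep\to1,\qquad \eta\mathbf 1\to-2\tau,\qquad \eta\sh k_1\to\tfrac12(b-a)\tau,\qquad \sh k_i\sh\ep\to1+2\tau,\\
\sh k_2\sh k_1\sh\ep\to-a_\tau,\qquad \sh k_1\sh k_2\sh\ep\to-b_\tau .
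\end{gather*}
Dividing by the tree factor $2\eta$ and applying these rules gives Eq.~(\ref{T}).

\emph{Closed loops.} The conserved $t'$ current carries spin one, so sector T does not contribute. The anomalous axial part of the $t_R$ loop is proportional to $Q^\mu$ and also drops out.

A fermion trace selects the vector (\ref{vec}), integrated over $d_0d_1d_2$. The terms with cancelled denominators sum to zero. The term $-2\ell_c$ gives $-n(K+1/6)$, and the $(d-4)$-dimensional part of $\ell^2$ removes the $1/6$. Including the trace, the color factor $1/2$, the loop sign and the $\rho$ propagator, a Dirac triplet contributes $2\nu K/(r-s)$ to $\A_s$. The chiral $t_R$ contributes half of this.

A scalar loop has numerator $(Z-2r)\,2q_c$. A real adjoint scalar therefore counts as $-3/2$ Dirac triplets of the same mass. Tracing the tensor (\ref{ten}) with the third vertex gives four scalar loops, once its $(e_0+e_2)$ term has cancelled against the graphs with $\mathcal W$ on the external $\rho$ leg. Ghosts subtract two. The Goldstone bosons couple to the average of the two site fields and add one half. The total is $\frac52\times(-\frac32)=-\frac{15}4$, which completes Eq.~(\ref{As}).

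\end{document}
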